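# Phase spaces of arbitrary Lie algebras and of quantum groups are Hopf algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meljanac, Škoda and Stojić showed that the phase space of a finite-dimensional Lie algebra is a completed Hopf algebroid. Later extensions require all adjoint orbits to be finite-dimensional. We remove this hypothesis. For every Lie algebra in characteristic zero, the algebra generated by left coordinates, right coordinates and momenta is a Hopf algebroid, and we classify its antipodes. For every Hopf algebra with bijective antipode we construct the corresponding bialgebroid, and we prove that it has an antipode exactly when a canonical trace character extends. The character extends for all Artin–Schelter Gorenstein Hopf algebras, including $U_q(\mathfrak g)$. It fails to extend for an explicit Lie algebra over $\mathbb F_p(\theta)$.

## 1. Introduction

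Throughout, $A$ is a Hopf algebra over a field $k$, with bijective antipode $S$, counit $\epsilon$ and coproduct $x\mapsto x_1\otimes x_2$. Put $K=A^*$. For $a,b\in A$ and $f\in K$, consider the operators on $A$
$$L_a(x)=ax,\qquad R_b(x)=xb,\qquad f\rightharpoonup x=x_1f(x_2).$$
The operators $L_af$ span the *Heisenberg double* $H=A\#K$. For $A=U(\mathfrak g)$ this is the noncommutative phase space of Lie type. The $L_x$ with $x\in\mathfrak g$ are the coordinates, and $K$ consists of power series in the momenta.

### Known results

- Lu [Lu] proved that $H$ is a Hopf algebroid over $A$ when $\dim A<\infty$; see also [BM].
- Meljanac, Škoda and Stojić [MSS] treated $A=U(\mathfrak g)$ with $\dim\mathfrak g<\infty$ and $\operatorname{char}k=0$, using axioms adapted to completions.
- Stojić [St1, St2] made these axioms internal to a monoidal category of filtered-cofiltered spaces. For Hopf algebras countably filtered by finite-dimensional subspaces, she found that the condition for the construction to work is finite-dimensionality of all adjoint orbits.
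- Škoda and Stojić [ŠS, SŠ] gave uncompleted versions for finite-dimensional $\mathfrak g$ over any field, with $K$ replaced by Hopf algebras of representative functions.

To describe the obstruction, put
$$x\triangleright b=x_2\,b\,S^{-1}(x_1),\qquad F=\{b\in A:\dim (A\triangleright b)<\infty\}.$$
In any bialgebroid over $A$, the target of $b$ acts on $A$ as $R_b$. But $R_b\in H$ only when $b\in F$ (Section 3). So if $F\ne A$, the algebra $H$ with its canonical action cannot be a bialgebroid and must be enlarged. This happens for the Witt, Virasoro and affine Kac–Moody algebras, and for $U_q(\mathfrak g)$ at generic $q$.

### New results

Hopf algebroids are understood with the usual axioms, internal to the category of Section 2.

**Theorem A.** *Let $\mathfrak g$ be a Lie algebra of any dimension over a field of characteristic $0$. Let $U=U(\mathfrak g)$, and let $\mathfrak f$ be the sum of the finite-dimensional ideals of $\mathfrak g$. Let $\mathcal D\subset\operatorname{End}(U)$ be generated by $H$ and the right multiplications.*

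1. *$\mathcal D$ is a symmetric Hopf algebroid over $U$ with bijective antipode. Its source is $L$, its target is $R$, its counit is $T\mapsto T(1)$, and*
$$\Delta(L_aR_bf)=L_af_1\otimes_U R_bf_2.$$
2. *The antipodes of this left bialgebroid are exactly the maps*
$$\mathcal S(R_x)=L_x,\qquad \mathcal S(L_x)=R_x+\chi(x),\qquad \mathcal S(f)=f\circ S\qquad(x\in\mathfrak g,\ f\in K),$$
*where $\chi$ is a character of $\mathfrak g$ equal to $-\operatorname{tr}\operatorname{ad}$ on $\mathfrak f$. They form a nonempty affine space over $(\mathfrak g/([\mathfrak g,\mathfrak g]+\mathfrak f))^*$.*
3. *$\mathcal D$ is a simple algebra. It is a free right $H$-module on the operators $R_{e^\alpha}$, where $e^\alpha$ runs over the ordered monomials in a basis of a complement of $\mathfrak f$ in $\mathfrak g$.*

For finite-dimensional $\mathfrak g$ we get $\mathcal D=H$ with the structure of [MSS], and its antipode is unique. The Virasoro algebra also has a unique antipode. An affine Kac–Moody algebra has a one-parameter family.

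For general $A$ and $b\in F$, the following operator has finite rank, so we may define
$$\delta(b)=\operatorname{Tr}\big(A\to A,\ x\mapsto S^2(x)\triangleright b\big).$$
We shall see that $F$ is a subalgebra and that $\delta$ is a character of $F$.

**Theorem B.** *For every $A$ there is a canonical left bialgebroid $\mathcal P=\mathcal P(A)$ over $A$ with the following properties.*

1. *It contains $H$, and it equals $H$ if and only if $F=A$.*
2. *Its Galois map is invertible, so it is a Hopf algebroid in Schauenburg's sense [Sch].*
3. *The following are equivalent:*
   - *(a) $\mathcal P$ underlies a symmetric Hopf algebroid with bijective antipode;*
   - *(b) $\mathcal P$ has an algebra anti-endomorphism carrying the target map to the source map;*
   - *(c) $\delta$ extends to a character of $A$.*
4. *Replace $K$ by a Hopf subalgebra $K'=S(K')$ of the finite dual $A^\circ$ containing the matrix coefficients of $F$. Then the construction gives an ordinary bialgebroid, with no completions, for which 2 and (c)$\Rightarrow$(a) hold.*

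**Theorem C.** *The algebra $F$ acts through $\delta$ on each left $A$-module $\operatorname{Ext}^i_{A^{\rm op}}(k,A)$. Condition (c) holds in each of these cases:*

1. *one of these Ext groups is one-dimensional;*
2. *$A$ is pointed and cocommutative, and $\operatorname{char}k=0$;*
3. *$A=U(\mathfrak g)$ for any Lie algebra over an algebraically closed field of characteristic $p$.*

*For every prime $p$, condition (c) fails for the enveloping algebra of some metabelian Lie algebra over $\mathbb F_p(\theta)$.*

Case 1 includes, by definition, all Artin–Schelter Gorenstein Hopf algebras. Among these are $U_q(\mathfrak g)$ and $\mathcal O_q(G)$; see [BZ, §6].

Part (i) of the main theorem of [MSS, §7] also asserts that the full completion $\hat H$ of $H$ has an antipode. That part is incorrect.

**Proposition D.** *If $0<\dim\mathfrak g<\infty$, the algebra $\hat H$ of [MSS] has no unital $k$-algebra anti-endomorphism.*

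The bialgebroid $\mathcal P$ is a quotient of the Connes–Moscovici–Kadison bialgebroid $X$, which was known to have an antipode in the involutive case; see [PV]. The algebra $X$ treats left and right coordinates as independent, so it is larger than the phase space even for finite-dimensional $\mathfrak g$. We find the relations between these coordinates and decide when an antipode respects them.

## 2. Setting

We use an abelian variant of the category of [St1]. Let $\mathsf{LC}$ be the category of linearly compact spaces $W^*$ and continuous maps, with $\dim W$ bounded by a fixed infinite cardinal at least $\dim A$. Give it the exact tensor product $W^*\otimes W'^*=(W\otimes W')^*$. Put
$$\mathcal V=\operatorname{Ind}(\mathsf{LC}).$$
By the standard properties of ind-objects [KS, Chs. 6, 8], $\mathcal V$ is a cocomplete abelian symmetric monoidal category. Its tensor product preserves colimits in each variable.

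An ordinary vector space $V$ is the colimit of its finite-dimensional subspaces. This embeds vector spaces in $\mathcal V$ as a full monoidal subcategory. An *element* of an object $Y$ is a morphism $k\to Y$. The elements of $V\otimes W^*$ form the algebraic tensor product of $V$ and $W^*$. A morphism from an object of $\mathsf{LC}$ to $V\otimes W^*$ is a continuous map into some $V_0\otimes W^*$ with $\dim V_0<\infty$. Since $\mathsf{LC}$ generates $\mathcal V$, we obtain:

$(\dagger)$ *A morphism out of $V\otimes W^*$ that is injective on elements is a monomorphism.*

The object $K=A^*$ is a Hopf algebra in $\mathcal V$. Its coproduct $f_1\otimes f_2\in(A\otimes A)^*$ is $a\otimes b\mapsto f(ab)$, its counit is $f\mapsto f(1)$, and its antipode is $Sf=f\circ S$. Since $A$ is a union of finite-dimensional subcoalgebras, $\rightharpoonup$ is a morphism in $\mathcal V$. It makes $A$ a $K$-module algebra. Sweedler formulas with a variable $f\in K$ denote identities of morphisms in $\mathcal V$.

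We recall the axioms [Bö, St2]. A *left bialgebroid* over $A$ is an algebra $\mathcal P$ with commuting algebra maps $s:A\to\mathcal P$ and $t:A^{\rm op}\to\mathcal P$, and with a coring structure $(\Delta,\varepsilon)$ on the bimodule $a.h.b=s(a)t(b)h$. One requires the Takeuchi condition
$$h_1t(a)\otimes_Ah_2=h_1\otimes_Ah_2s(a),$$
that $\Delta$ be unital and multiplicative, and that
$$\varepsilon(1)=1,\qquad \varepsilon(hh')=\varepsilon(h\,s\varepsilon(h'))=\varepsilon(h\,t\varepsilon(h')).$$
Right bialgebroids are defined by the mirror axioms.

A *symmetric Hopf algebroid* has in addition a right bialgebroid structure $(s_R,t_R,\Delta_R,\varepsilon_R)$ over $A^{\rm op}$ and an algebra anti-endomorphism $\mathcal S$, subject to:

- **(H1)** $s\varepsilon t_R=t_R$, $\ t\varepsilon s_R=s_R$, $\ s_R\varepsilon_Rt=t$, $\ t_R\varepsilon_Rs=s$.
- **(H2)** $(\Delta\otimes\mathrm{id})\Delta_R=(\mathrm{id}\otimes\Delta_R)\Delta$ and $(\Delta_R\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\Delta)\Delta_R$.
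- **(H3)** $\mathcal St=s$, $\ \mathcal St_R=s_R$, $\ m(\mathcal S\otimes\mathrm{id})\Delta=s_R\varepsilon_R$, $\ m(\mathrm{id}\otimes\mathcal S)\Delta_R=s\varepsilon$.

Here $m$ is multiplication. All structure maps, and the map in Theorem B(3b), are morphisms in $\mathcal V$.

## 3. The trace character

For $T\in\operatorname{End}(A)$ put $T^\natural(x)=T(x_2)S^{-1}(x_1)$. The map $T\mapsto T^\natural$ is bijective, with inverse given by $T(x)=T^\natural(x_2)x_1$. We have
$$(L_aR_bf)^\natural(x)=a\,(x_1\triangleright b)\,f(x_2).\tag{1}$$
In particular $(L_af)^\natural(x)=f(x)a$. So $H$ acts faithfully and consists of those $T$ for which $T^\natural$ has finite rank. Hence
$$R_b\in H\iff b\in F,\tag{2}$$
which is essentially Stojić's criterion. It follows that $F$ is a subalgebra.

Write $x\triangleright b=b_{[0]}\,b_{[1]}(x)$ for $b\in F$. This makes $F$ a right $A^\circ$-comodule. From $x\triangleright(bc)=(x_2\triangleright b)(x_1\triangleright c)$ we get
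$$(bc)_{[0]}\otimes(bc)_{[1]}=b_{[0]}c_{[0]}\otimes c_{[1]}b_{[1]}.$$
By (1) and the antipode axiom,
$$R_b=L_{b_{[0]}}b_{[1]},\qquad L_b=R_{b_{[0]}}S(b_{[1]}).\tag{3}$$
The module algebra axiom gives $fL_a=L_{f_1\rightharpoonup a}f_2$ and $fR_b=R_{f_2\rightharpoonup b}f_1$.

Define $\sigma(b)=S^2(b_{[1]})\rightharpoonup b_{[0]}$. This is the Yetter–Drinfeld twist that occurs in the antipodes of [Lu, BM].

**Lemma 1.** *The map $\sigma$ is an algebra endomorphism of $F$, and $\delta=\epsilon\sigma$. For $b\in F$ and $c=\sigma(b)$,*
$$R_c=S^2(b_{[1]})L_{b_{[0]}},\qquad c_{[0]}\otimes c_{[1]}=\sigma(b_{[0]})\otimes S^2(b_{[1]}),\tag{4}$$
$$L_b=S^{-1}(c_{[1]})R_{c_{[0]}}.\tag{5}$$
*Moreover $b_1\otimes b_2\in F\otimes A$, and*
$$\sigma(b)=\delta(b_1)S^{-2}(b_2).\tag{6}$$

*Proof.* By (3),
$$S^2(b_{[1]})L_{b_{[0]}}=S^2(b_{[2]})R_{b_{[0]}}S(b_{[1]})=R_{S^2(b_{[3]})\rightharpoonup b_{[0]}}\,S^2(b_{[2]})S(b_{[1]})=R_c .$$
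The left side also equals $L_{\sigma(b_{[0]})}S^2(b_{[1]})\in H$. Thus $c\in F$ by (2). Comparison with (3) gives the second identity in (4). Next,
$$S^{-1}(c_{[1]})R_{c_{[0]}}=S(b_{[1]})R_{\sigma(b_{[0]})}=S(b_{[2]})S^2(b_{[1]})L_{b_{[0]}}=L_b,$$
which is (5). Clearly $\sigma(1)=1$. For $b,d\in F$,
$$R_{\sigma(bd)}=S^2(d_{[1]})S^2(b_{[1]})L_{b_{[0]}}L_{d_{[0]}}=S^2(d_{[1]})R_{\sigma(b)}L_{d_{[0]}}=R_{\sigma(d)}R_{\sigma(b)}.$$
So $\sigma$ is multiplicative.

Abbreviate $b_{[0]}\otimes b_{[1]}$ to $v\otimes f$. The operator defining $\delta(b)$ is $x\mapsto v\,f(S^2x)$. Its trace is $f(S^2v)=\epsilon\sigma(b)$.

Finally, the coproduct of $x\triangleright b$ is $(x_2\triangleright b_1)\otimes x_3b_2S^{-1}(x_1)$. Therefore
$$(x\triangleright b_1)\otimes b_2=v_1\otimes f(x_2)\,S^{-1}(x_3)\,v_2\,x_1 .$$
The first tensor factors on the right lie in a finite-dimensional space independent of $x$. Hence $b_1\otimes b_2\in F\otimes A$, as in [KLNY]. Now replace $x$ by $S^2x$ and take the partial trace over the first factor. This amounts to substituting the first factor for $x$ in the second, and gives
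$$\delta(b_1)b_2=f(S^2v_2)\,S(v_3)v_4\,S^2(v_1)=S^2(\sigma(b)).\qquad\square$$

For a character $\chi$ of $A$, define an algebra automorphism of $A$ by
$$\nu_\chi(a)=\chi(a_1)S^{-2}(a_2).$$
It satisfies
$$\nu_\chi(f\rightharpoonup a)=S^2f\rightharpoonup\nu_\chi(a),\qquad \nu_\chi(F)=F.\tag{7}$$
The first identity is immediate. For the second, the automorphism $\tau(a)=\chi(a_1)a_2$ commutes with the action of $K$. So $\tau H\tau^{-1}=H$, while $\tau R_b\tau^{-1}=R_{\tau(b)}$. Thus $\tau(F)=F$ by (2). The Hopf automorphism $S^{-2}$ also maps $F$ onto $F$.

## 4. The bialgebroid $\mathcal P$

### 4.1. The algebra $X$

Give $X=A\otimes A\otimes K$ the product
$$(a\otimes b\otimes f)(a'\otimes b'\otimes f')=a(f_1\rightharpoonup a')\otimes(f_3\rightharpoonup b')b\otimes f_2f'.$$
It is associative, since both bracketings of a triple product equal
$$a(f_1\rightharpoonup a')(f_2f'_1\rightharpoonup a'')\otimes(f_4f'_3\rightharpoonup b'')(f_5\rightharpoonup b')b\otimes f_3f'_2f''.$$
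Write $a\otimes b\otimes f=s(a)t(b)f$. Then $X$ is the algebra in $\mathcal V$ generated by $A$, $A^{\rm op}$ and $K$ subject to
$$s(a)t(b)=t(b)s(a),\qquad fs(a)=s(f_1\rightharpoonup a)f_2,\qquad ft(b)=t(f_2\rightharpoonup b)f_1.\tag{8}$$
The last two rules invert to
$$s(a)f=f_2\,s(S^{-1}f_1\rightharpoonup a),\qquad t(b)f=f_1\,t(Sf_2\rightharpoonup b).\tag{9}$$
Thus $f\otimes a\otimes b\mapsto fs(a)t(b)$ is also an isomorphism onto $X$. We may check identities in either normal form.

The algebra $X$ acts on $A$ through $L$, $R$ and $\rightharpoonup$. Put $\varepsilon(h)=h\cdot1$. The assignments
$$D(s(a))=s(a)\otimes1,\qquad D(t(b))=1\otimes t(b),\qquad D(f)=f_1\otimes f_2$$
respect (8). They define an algebra morphism $D:X\to X\otimes X$, which is coassociative because it is so on generators.

Let $\Delta$ be the composite of $D$ with the projection to $X\otimes_AX$, where $t(a)h\otimes h'=h\otimes s(a)h'$. The Takeuchi condition follows from
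$$f_1t(c)\otimes_Af_2=t(f_2\rightharpoonup c)f_1\otimes_Af_3=f_1\otimes_As(f_2\rightharpoonup c)f_3=f_1\otimes_Af_2s(c).$$
Since $D$ is an algebra morphism, $\Delta$ is a unital, multiplicative bimodule map. The counit laws follow from
$$D(s(a)t(b)f)=s(a)f_1\otimes t(b)f_2,\qquad \varepsilon(s(a)t(b)f)=f(1)ab.$$
The remaining axioms for $\varepsilon$ hold because it is given by acting on $1$. So $X$ is a left bialgebroid.

**Lemma 2.** *For each character $\chi$ of $A$, the algebra $X$ has an anti-automorphism $\mathcal S_\chi$ with*
$$\mathcal S_\chi t=s,\qquad \mathcal S_\chi s=t\nu_\chi,\qquad \mathcal S_\chi f=Sf.$$
*It satisfies $D\mathcal S_\chi=(\mathcal S_\chi\otimes\mathcal S_\chi)D^{\rm op}$.*

*Proof.* Put $\nu=\nu_\chi$. The first relation in (8) is clearly respected. For the other two, use (7) and (8):
$$S(f_2)\,t(\nu(f_1\rightharpoonup a))=t\big(S(f_2)S^2(f_1)\rightharpoonup\nu a\big)S(f_3)=t(\nu a)Sf,$$
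$$S(f_1)\,s(f_2\rightharpoonup b)=s\big(S(f_2)f_3\rightharpoonup b\big)S(f_1)=s(b)Sf.$$
The resulting map sends $s(a)t(b)f$ to $S(f)s(b)t(\nu a)$. It is invertible by the two normal forms. The last identity holds on generators. $\square$

### 4.2. The quotient

For $b\in F$ define elements of $X$ by
$$r(b)=t(b)-s(b_{[0]})b_{[1]},\qquad r'(b)=s(b)-t(b_{[0]})S(b_{[1]}).$$
Since $r'(b)=-r(b_{[0]})S(b_{[1]})$ and $r(b)=-r'(b_{[0]})b_{[1]}$, the two families generate the same ideal $J$. Precisely, $J$ is the image in $\mathcal V$ of
$$X\otimes F\otimes X\to X,\qquad h\otimes b\otimes h'\mapsto h\,r(b)\,h'.$$
As $F$ is a direct sum of copies of the unit object, vanishing of a morphism on $J$ can be checked for one $b$ at a time. Define
$$\mathcal P=X/J.$$

*Proof of Theorem B(1).* By (3), $J$ annihilates $A$. So the action and $\varepsilon$ descend to $\mathcal P$. The image of $D(r(b))$ in $\mathcal P\otimes_A\mathcal P$ is
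$$1\otimes t(b)-s(b_{[0]})b_{[1]}\otimes b_{[2]}=1\otimes t(b)-t(b_{[0]})\otimes b_{[1]}=1\otimes r(b)=0.$$
Now $\mathcal P\otimes_A\mathcal P$ is a right $X\otimes X$-module. By the Takeuchi condition it is also a left $X$-module through $D$. Hence $D(h\,r(b)\,h')$ maps to zero as well. So $\Delta$ descends, and $\mathcal P$ inherits the bialgebroid axioms.

The algebra morphism $H\to\mathcal P$, $a\#f\mapsto s(a)f$, is injective on elements because $H$ acts faithfully. By $(\dagger)$ it is a monomorphism. If it is an isomorphism, then every $R_b$ lies in $H$, so $F=A$. Conversely, suppose $F=A$. Then every $t(b)\in\mathcal P$ comes from $H$. Since $X=\bigoplus_b t(b)H$, with $b$ running over a basis of $A$, the morphism $H\to\mathcal P$ is an epimorphism. $\square$

*Proof of Theorem B(2).* Let $\mathcal P\otimes'\mathcal P$ be the tensor product balanced by $ht(a)\otimes h'=h\otimes t(a)h'$. The Galois map is
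$$\operatorname{can}:\mathcal P\otimes'\mathcal P\to\mathcal P\otimes_A\mathcal P,\qquad h\otimes h'\mapsto h_1\otimes h_2h'.$$
Consider the algebra morphism $\gamma=(\mathrm{id}\otimes\mathcal S_\epsilon)D:X\to X\otimes X^{\rm op}$, written $h\mapsto h_+\otimes h_-$. Explicitly,
$$\gamma(s(a)t(b)f)=s(a)f_1\otimes S(f_2)s(b).$$
By (8) and (9),
$$t(c)f_1\otimes'Sf_2=f_1\otimes't(Sf_2\rightharpoonup c)Sf_3=f_1\otimes'S(f_2)t(c).$$
Hence $t(c)h_+\otimes'h_-=h_+\otimes'h_-t(c)$. The image of $\gamma(r(b)h)$ in $\mathcal P\otimes'\mathcal P$ is therefore
$$h_+\otimes'h_-s(b)-t(b_{[0]})h_+\otimes'h_-S(b_{[1]})=h_+\otimes'h_-r'(b)=0.$$
Multiplication on the two outer sides of $\mathcal P\otimes'\mathcal P$ is well defined, so all of $\gamma(J)$ maps to zero.

Since $\gamma(t(a)h)=h_+\otimes h_-s(a)$, we obtain a morphism
$$\beta:\mathcal P\otimes_A\mathcal P\to\mathcal P\otimes'\mathcal P,\qquad h\otimes h'\mapsto h_+\otimes h_-h'.$$
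Both $\beta$ and $\operatorname{can}$ are right $\mathcal P$-linear in the second factor. For $h=s(a)t(b)f$,
$$\operatorname{can}\beta(h\otimes1)=s(a)f_1\otimes_Af_2S(f_3)s(b)=h\otimes_A1.$$
For $h=fs(a)t(b)$,
$$\beta\operatorname{can}(h\otimes1)=f_1s(a)\otimes'S(f_2)f_3t(b)=h\otimes'1.$$
So they are inverse. $\square$

## 5. The antipode criterion

We prove Theorem B(3). The implication (a)$\Rightarrow$(b) is part of (H3).

### (c)$\Rightarrow$(a)

Let $\chi$ extend $\delta$, and write $\nu=\nu_\chi$ and $\mathcal S=\mathcal S_\chi$. By (6), $\nu|_F=\sigma$. By (4) and (8),
$$\mathcal S(r'(b))=t(\sigma b)-S^2(b_{[1]})s(b_{[0]})=t(\sigma b)-s(\sigma b_{[0]})S^2(b_{[1]})=r(\sigma b).$$
Since $\sigma(F)=F$ by (7), we get $\mathcal S(J)=J$. Thus $\mathcal S$ is an anti-automorphism of $\mathcal P$.

Transport the left bialgebroid structure along $\mathcal S$ by setting
$$s_R=\mathcal S^{-1}s=t,\qquad t_R=\mathcal S^{-1}t=s\nu^{-1},\qquad \varepsilon_R=\varepsilon\mathcal S,\qquad \Delta_R=(\mathcal S^{-1}\otimes\mathcal S^{-1})\Delta^{\rm op}\mathcal S.$$
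Here $\Delta_R$ takes values in the tensor product balanced by $hs_R(a)\otimes h'=h\otimes h't_R(a)$. Reversing products and tensor factors turns the left bialgebroid axioms into the right ones. So this is a right bialgebroid over $A^{\rm op}$.

Axiom (H1) follows from $\varepsilon s=\varepsilon t=\varepsilon_Rt=\mathrm{id}$ and $\varepsilon_Rs=\nu$.

By Lemma 2, $\Delta_R$ is induced by $D$, just as $\Delta$ is. So (H2) follows from the coassociativity of $D$.

The first two identities of (H3) hold by construction. For $h=fs(a)t(b)$ we have $\varepsilon_R(h)=f(1)\,b\,\nu(a)$, and
$$m(\mathcal S\otimes\mathrm{id})\Delta(h)=t(\nu a)S(f_1)f_2\,t(b)=f(1)\,t(b\,\nu(a))=s_R\varepsilon_R(h).$$
For $h=s(a)t(b)f$,
$$m(\mathrm{id}\otimes\mathcal S)\Delta_R(h)=s(a)f_1S(f_2)s(b)=f(1)\,s(ab)=s\varepsilon(h).$$
This proves (a).

### (b)$\Rightarrow$(c)

An antipode makes the base a right module. This idea is used for Lie–Rinehart algebras in [KP, KR]. Here we combine it with the structure theorem for Hopf modules.

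Let $\mathcal S$ be an anti-endomorphism of $\mathcal P$ with $\mathcal St=s$. Then $\phi(f)=\mathcal S(S^{-1}f)$ is an algebra morphism $K\to\mathcal P$. Apply $\mathcal S$ to the second identity of (9), with $S^{-1}f$ in place of $f$. This gives
$$\phi(f)s(b)=s(f_1\rightharpoonup b)\phi(f_2).\tag{10}$$
The action of $K$ on $A$ through $\phi$ is a morphism in $\mathcal V$. So for each $x\in A$, the map $f\mapsto\phi(f)x$ is continuous with finite-dimensional range. The action therefore comes from a right $A$-coaction. By (10), this coaction and left multiplication make $A$ a Hopf module.

The fundamental theorem of Hopf modules [Mo, 1.9.4], applied to $A^{\rm op}$, says that multiplication $A\otimes W\to A$ is bijective, where
$$W=\{w\in A:\phi(f)w=f(1)w\text{ for all }f\in K\}.$$
Applying $k\otimes_A-$ gives $\dim W=1$. Write $W=kw$, so that $w$ freely generates the left module $A$.

Define $\nu:A\to A$ by
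$$\mathcal S(s(a))\,w=\nu(a)w.\tag{11}$$
Each $\mathcal S(s(a))$ commutes with $\mathcal S(t(A))=s(A)$. Hence
$$\nu(aa')w=\mathcal S(s(a'))\big(\nu(a)w\big)=\nu(a)\nu(a')w,$$
and $\nu$ is an algebra endomorphism.

For $b\in F$, the relation $r(\sigma b)=0$ reads $t(\sigma b)=S^2(b_{[1]})s(b_{[0]})$ by (4). Apply $\mathcal S$ and act on $w$:
$$\sigma(b)w=\mathcal S(s(b_{[0]}))\,\phi(S^3b_{[1]})\,w=\nu(b)w.$$
So $\nu$ extends $\sigma$, and the character $\epsilon\nu$ extends $\delta$. $\square$

*Proof of Theorem B(4).* Section 4 and the proof of (c)$\Rightarrow$(a) use only the following facts about $K$: it is a Hopf algebra of functionals with invertible antipode, acting by $\rightharpoonup$, and it contains the coefficients $b_{[1]}$. These hold for $K'$ in the category of ordinary vector spaces, so the same proofs apply there. $\square$

## 6. Proof of Theorem C

### 6.1. The action on Ext

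Fix $b\in F$. Put $c=\sigma(b)$ and $V=A\triangleright c$. Make $V$ a right $A$-module by
$$v\triangleleft x=S(x)\triangleright v=S(x_1)vx_2.$$
Let $Q_\bullet\to k$ be a free resolution by right $A$-modules, and give $Q_\bullet\otimes V$ the diagonal action. Then
$$qx\otimes v=\big(q\otimes(x_2\triangleright v)\big)x_1.\tag{12}$$
The module $A\otimes V$ is free: the map $v\otimes x\mapsto(1\otimes v)x$ has inverse $x\otimes v\mapsto(x_2\triangleright v)\otimes x_1$. So $Q_\bullet\otimes V$ is a free resolution of $V$.

The maps
$$\mu(q\otimes v)=qv,\qquad \eta(q\otimes v)=q\,\epsilon(v)$$
are $A$-linear chain maps $Q_\bullet\otimes V\to Q_\bullet$. Both lift $\epsilon:V\to k$, so they are homotopic.

For $\varphi\in\operatorname{Hom}_A(Q_i\otimes V,A)$ put
$$\Theta(\varphi)(q)=S^{-1}(c_{[1]})\rightharpoonup\varphi(q\otimes c_{[0]}).$$
By (12), $\varphi(qx\otimes v)=\varphi(q\otimes v_{[0]})\,(v_{[1]}\rightharpoonup x)$. Hence
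$$\Theta(\varphi)(qx)=\big(S^{-1}(c_{[3]})\rightharpoonup\varphi(q\otimes c_{[0]})\big)\big(S^{-1}(c_{[2]})c_{[1]}\rightharpoonup x\big)=\Theta(\varphi)(q)\,x.$$
Thus $\Theta$ is a map of complexes $\operatorname{Hom}_A(Q_\bullet\otimes V,A)\to\operatorname{Hom}_A(Q_\bullet,A)$.

Let $\psi\in\operatorname{Hom}_A(Q_i,A)$. By (5), $\Theta(\psi\mu)=b\psi$. Since $\epsilon(c_{[0]})c_{[1]}=\epsilon(c)1_K$, we also have $\Theta(\psi\eta)=\epsilon(c)\psi=\delta(b)\psi$. As $\mu$ and $\eta$ are homotopic, $b$ acts on cohomology as $\delta(b)$.

If some $\operatorname{Ext}^i_{A^{\rm op}}(k,A)$ is one-dimensional, then $A$ acts on it by a character extending $\delta$. This proves case 1.

### 6.2. Cocommutative Hopf algebras in characteristic zero

We begin with two facts valid in any characteristic. If $A$ is cocommutative, then $F$ is a Hopf subalgebra [KLNY, Theorem 1(b)]. If moreover $b\in F$ is primitive, then $V=A\triangleright b$ is a finite-dimensional space of primitive elements, and
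$$\delta(b)=\operatorname{tr}\big(V\to V,\ v\mapsto[v,b]\big)=-\operatorname{tr}(\operatorname{ad}b|_V).\tag{13}$$

Now assume case 2. By the Cartier–Kostant theorem [Mo, §5.6], $A=U(\mathfrak g)\rtimes kG$, where $\mathfrak g$ consists of the primitive elements and $G$ of the grouplike ones. By the same theorem, $F$ is generated by $F\cap\mathfrak g$ and $F\cap G$.

Let $n\in F\cap G$ and $y\in\mathfrak g$. Then $(y^j\triangleright n)n^{-1}$ equals $(y-nyn^{-1})^j$ plus terms of lower degree in $U(\mathfrak g)$. Since the orbit of $n$ is finite-dimensional, $n$ commutes with $\mathfrak g$. So $A\triangleright n$ is spanned by the conjugacy class of $n$. The map $x\mapsto xnx^{-1}$ on this class has the single fixed point $n$. Hence $\delta(n)=1$.

Let $\mathfrak g'$ be the span of $[\mathfrak g,\mathfrak g]$ and the elements $gyg^{-1}-y$, for $g\in G$ and $y\in\mathfrak g$. Each functional $y\mapsto\operatorname{tr}(\operatorname{ad}y|_V)$ vanishes on $\mathfrak g'$. By (13), $\delta$ vanishes on $F\cap\mathfrak g'$. So $\delta|_{F\cap\mathfrak g}$ extends to a linear functional $\chi$ on $\mathfrak g/\mathfrak g'$. Setting $\chi(g)=1$ for $g\in G$ gives a character of $A$ extending $\delta$.

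### 6.3. Algebraically closed fields of characteristic $p$

Let $A=U(\mathfrak g)$, and let $\mathfrak p$ be its restricted Lie algebra of primitive elements. Then $\mathfrak p$ is spanned by the powers $x^{p^j}$ of the basis vectors of $\mathfrak g$ [Mo, §5.5]. By PBW, $A$ is the restricted enveloping algebra of $\mathfrak p$. Put $\mathfrak n=F\cap\mathfrak p$.

We first show that $\mathfrak n$ generates $F$. Extend a basis of $\mathfrak n$ to an ordered basis of $\mathfrak p$. The ordered monomials with exponents less than $p$ form a basis of $A$. Let $b\in F$ have degree $d\ge1$ in this basis. Apply the iterated coproduct into $A^{\otimes d}$, followed by $(\mathrm{id}-\epsilon)^{\otimes d}$.

The result is the symmetrization of the degree $d$ part of $b$. It lies in $\mathfrak p^{\otimes d}\cap F^{\otimes d}=\mathfrak n^{\otimes d}$. Symmetrizations of distinct monomials have disjoint supports, and they are nonzero because the exponents are less than $p$. So the degree $d$ part of $b$ involves only basis vectors of $\mathfrak n$. Subtract it and use induction.

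Let $\bar{\mathfrak n}\subset\bar{\mathfrak p}$ be the images of $\mathfrak n\subset\mathfrak p$ in the abelianization of $A$. These spaces and $k$ are left modules over the skew polynomial ring $k[\Phi]$, where $\Phi\lambda=\lambda^p\Phi$ and $\Phi$ acts as the $p$-th power.

By (13), for each $b\in\mathfrak n$ the scalar $\delta(b)$ is the value at $b$ of a character of $A$, namely the character of $\Lambda^{\rm top}V^*$. So $\delta$ induces a linear map $\bar{\mathfrak n}\to k$. It commutes with $\Phi$ because $\delta$ is multiplicative.

The domain $k[\Phi]$ has only principal left ideals. The module $k$ is divisible, since $k$ is algebraically closed, and hence is injective by Baer's criterion. So the map extends to $\bar{\mathfrak p}$. The extension is a homomorphism of restricted Lie algebras $\mathfrak p\to k$, and thus a character of $A$. It agrees with $\delta$ on $\mathfrak n$, hence on $F$.

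### 6.4. A Lie algebra for which no antipode exists

Let $k=\mathbb F_p(\theta)$ and
$$\mathfrak g=\mathfrak h\ltimes\bigoplus_{i\ge0}kv_i,\qquad \mathfrak h=\prod_{i\ge0}k,\qquad [h,v_i]=h_iv_i,$$
with both factors abelian. Suppose a character $\chi$ of $U(\mathfrak g)$ extends $\delta$, and put $\lambda=-\chi|_{\mathfrak h}$.

If $h$ has finite support, then $h\in F$, and (13) gives $\lambda(h)=\sum_ih_i$.

For any $h$, put $h^{[p]}=(h_i^p)_i$. The element $h^p-h^{[p]}$ is central in $U(\mathfrak g)$. Central elements lie in $F$, and $\delta$ agrees with $\epsilon$ on them. Hence $\lambda(h^{[p]})=\lambda(h)^p$.

Take $h=(\theta,\theta^p,\theta^{p^2},\dots)$ and $u=\lambda(h)$. Replacing the first $n$ entries of $h$ by zero gives an $n$-fold $[p]$-th power. So for every $n$ there is $u_n\in k$ with
$$u=\theta+\theta^p+\dots+\theta^{p^{n-1}}+u_n^{p^n}.$$
Consequently
$$u-u^p-\theta=(u_n-u_n^p-\theta)^{p^n}\quad\text{for every }n,$$
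which forces $u-u^p-\theta\in\mathbb F_p$. Thus $u-u^p$ has a simple pole at infinity. But every pole of $u-u^p$ has order divisible by $p$. This contradiction completes the proof of Theorem C. $\square$

## 7. Proof of Theorem A

Let $A=U=U(\mathfrak g)$ with $\operatorname{char}k=0$. Then $F\cap\mathfrak g=\mathfrak f$, so $F=U(\mathfrak f)$ by Section 6.2. This description is due to Bergen and Passman [BP]. For $b\in\mathfrak f$, the operator $\operatorname{ad}b$ maps $\mathfrak g$ into $U\triangleright b$. So (13) gives $\delta(b)=-\operatorname{tr}\operatorname{ad}b$.

By Theorems B and C, $\mathcal P$ is a symmetric Hopf algebroid. To identify it with $\mathcal D$, we must show that the operators satisfy no further relations.

By symmetrization, $U$ is isomorphic to $\operatorname{Sym}\mathfrak g$ as a coalgebra. So $K$ is a ring of formal power series, possibly in infinitely many variables. In particular, $K$ is a commutative domain, and $f$ is invertible whenever $f(1)\neq0$. For $y\in\mathfrak g$ put $(\partial_yf)(x)=f(yx)$. We use two immediate facts:

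- if $f\ne0$, some iterated derivative of $f$ is invertible;
- if $\partial_yf=0$ for all $y$, then $f$ is a scalar.

Fix an ordered basis $(e_i)$ of a complement of $\mathfrak f$ in $\mathfrak g$. Define $\rho_i:U\to\mathfrak g$ by $\rho_i(x)=x\triangleright e_i$. The space $\operatorname{Hom}(U,\mathfrak g)$ is a $K$-module under convolution.

**Lemma 3.** *If a finite sum $\sum_if^i\rho_i$ with $f^i\in K$ has finite rank, then all $f^i$ vanish.*

*Proof.* Let $M$ be the $K$-module of finitely supported tuples $(f^i)$ with this property. For $y\in\mathfrak g$, define an operator on $\operatorname{Hom}(U,\mathfrak g)$ by
$$(\nabla_y\psi)(x)=\psi(yx)-[y,\psi(x)].$$
It preserves finite rank, and $\nabla_y(f\rho_i)=(\partial_yf)\rho_i$. So $M$ is stable under all $\partial_y$.

Suppose $M\ne0$, and choose a nonzero tuple with support of minimal size. After differentiating and multiplying by a unit, we may assume that one entry is $1$. Each derivative of the tuple then has smaller support, and so vanishes. Thus all $f^i$ are scalars. The nonzero vector $\sum_if^ie_i$ now has a finite-dimensional adjoint orbit. It therefore lies in $\mathfrak f$, a contradiction. $\square$

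**Lemma 4.** *If $\sum_\alpha R_{e^\alpha}h_\alpha=0$ with $h_\alpha\in H$, then all $h_\alpha$ vanish.*

*Proof.* Write the relation as
$$T=\sum_{\alpha,\beta}L_{z^\beta}R_{e^\alpha}f_{\beta\alpha}=0.$$
Here the $z^\beta$ are ordered monomials in basis vectors $z_1,\dots,z_m$ of $\mathfrak g$, and the $e^\alpha$ involve only $e_1,\dots,e_n$. Suppose some $f_{\beta\alpha}$ is nonzero. Let $d$ be the largest value of $|\alpha|+|\beta|$ that occurs, and form the nonzero polynomial
$$\pi(Z,Y)=\sum_{|\alpha|+|\beta|=d}f_{\beta\alpha}Z^\beta Y^\alpha\in K[Z_1,\dots,Z_m,Y_1,\dots,Y_n].$$
By (1),
$$0=T^\natural(x)=\sum_{\alpha,\beta}z^\beta\,(x_1\triangleright e^\alpha)\,f_{\beta\alpha}(x_2).$$
Take the degree $d$ symbol in $\operatorname{Sym}^d\mathfrak g$ and evaluate it at $\xi\in\mathfrak g^*$. Since $U$ is a module algebra under $\triangleright$, we obtain $\pi(v_\xi)=0$ in $K$, where
$$v_\xi=\big(\xi(z_1),\dots,\xi(z_m),\ \xi\circ\rho_1,\dots,\xi\circ\rho_n\big)\in K^{m+n}.$$

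Let $E$ be the fraction field of $K$. We claim that the $v_\xi$ span $E^{m+n}$. Take a linear form that kills them all, and clear its denominators. Its coefficients $g^j,f^i\in K$ satisfy
$$\sum_jg^j(x)z_j+\sum_i(f^i\rho_i)(x)=0\qquad(x\in U).$$
Lemma 3 gives $f^i=0$ for all $i$. Then $g^j=0$ for all $j$, which proves the claim.

Choose a basis $v_{\xi_1},\dots,v_{\xi_{m+n}}$ of $E^{m+n}$. The map $\xi\mapsto v_\xi$ is $k$-linear, so $\pi(\sum_l\lambda_lv_{\xi_l})=0$ for all $\lambda\in k^{m+n}$. Since $k$ is infinite, this polynomial in $\lambda$ is zero. It differs from $\pi$ by an invertible linear substitution over $E$. Hence $\pi=0$, a contradiction. $\square$

### Part 1 and freeness

By PBW, $U=\bigoplus_\alpha Fe^\alpha$. For $u\in F$ we have $t(ue^\alpha)=t(e^\alpha)t(u)$, and $t(u)$ lies in $H\subset\mathcal P$. So
$$\bigoplus_\alpha H\to\mathcal P,\qquad(h_\alpha)\mapsto\sum_\alpha t(e^\alpha)h_\alpha,$$
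is an epimorphism. By Lemma 4 and $(\dagger)$ it is a monomorphism, hence an isomorphism. By Lemma 4 again, the algebra of elements of $\mathcal P$ acts faithfully on $U$. Its image is $\mathcal D$. This proves part 1 and the freeness statement in part 3.

### Part 2

Each character $\chi$ of $\mathfrak g$ extending $-\operatorname{tr}\operatorname{ad}$ on $\mathfrak f$ gives an antipode $\mathcal S_\chi$. It has the stated form because $\nu_\chi(x)=x+\chi(x)$ for $x\in\mathfrak g$. Such characters exist by Theorem C. They form an affine space over $(\mathfrak g/([\mathfrak g,\mathfrak g]+\mathfrak f))^*$.

Conversely, let $\mathcal S$ be any anti-endomorphism with $\mathcal St=s$. Take $\phi$, $w$ and $\nu$ as in Section 5. Since $Uw=U$ and $\operatorname{gr}U$ is a domain, $w$ is a scalar. So we may take $w=1$. Then (10) and (11) give
$$\phi(f)b=f\rightharpoonup b,\qquad \mathcal S(s(a))\,b=b\,\nu(a).$$
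By faithfulness, $\mathcal Sf=Sf$ and $\mathcal Ss=t\nu$.

Put $\chi=\epsilon\nu$, which extends $\delta$. Apply $\mathcal S$ to the first identity of (9), act on $1$, and apply $\epsilon$. This gives
$$f(S\nu(a))=\chi(a_1)\,f(S^{-1}a_2)\qquad\text{for all }f\in K.$$
Hence $\nu=\nu_\chi$ and $\mathcal S=\mathcal S_\chi$.

### Simplicity

Let $\mathcal D_d$ be the span of the $L_aR_bf$ with $\deg a+\deg b\le d$, and put $\mathcal D_{-1}=0$. For $y\in\mathfrak g$ we have $[f,L_y]=\partial_yf$ and $[f,R_y]\in K$. Since $K$ is commutative, $[K,\mathcal D_d]\subset\mathcal D_{d-1}$.

Let $I$ be a nonzero ideal, and take a nonzero $T\in I$ of least degree. Then $T$ commutes with $K$. For all $f\in K$ and $x\in U$,
$$f(Tx)=\epsilon(f\rightharpoonup Tx)=\epsilon T(f\rightharpoonup x)=\epsilon T(x_1)\,f(x_2).$$
By cocommutativity, $T$ is the operator of the functional $\epsilon T\in K$. So $I\cap K$ is nonzero. It is stable under every $\partial_y$, and therefore contains a unit. Thus $I=\mathcal D$. This completes the proof of Theorem A. $\square$

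## 8. Proof of Proposition D

Let $U_r$ be the PBW filtration of $U$. In [MSS],
$$\hat H=\varprojlim_r\,U\otimes(U_r)^*=\operatorname{Hom}(U,U).$$
The action of $H$ on $U$ extends termwise to $\hat H$ [MSS, Proposition 2(iii) and Lemma 1(i)]. Thus $\psi\in\operatorname{Hom}(U,U)$ acts by $x\mapsto\psi(x_2)x_1$. By Section 3, this is an algebra isomorphism $\hat H\cong\operatorname{End}(U)$.

An anti-endomorphism would make $U$ a nonzero right $\operatorname{End}(U)$-module of countable dimension. We show that every nonzero right module $M$ has uncountable dimension.

Fix a basis of $U$ indexed by $\mathbb N$. For $N\subset\mathbb N$, let $p_N$ be the coordinate projection. If $Mp_{\{i\}}\neq0$ for some $i$, then $M$ contains a copy of the simple right module $p_{\{i\}}\operatorname{End}(U)\cong U^*$. This has uncountable dimension.

Otherwise $p_N$ acts as zero for every finite $N$. Choose uncountably many infinite subsets of $\mathbb N$ with pairwise finite intersections. Their projections act on $M$ as orthogonal idempotents. Each acts nontrivially, because for infinite $N$ there are operators $a,b$ with $ap_Nb=1$. So $M$ again has uncountable dimension. $\square$

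**Scope.** We proved that $\mathcal P(A)$ acts faithfully on $A$ when $F=A$ and when $A$ is an enveloping algebra in characteristic zero. We do not claim this for general $A$. We also leave open whether $\delta$ extends for every Hopf algebra over an algebraically closed field.
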